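\documentclass[12pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\fin}{\mathfrak{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\set}[2]{\{#1 : #2\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Maximal Subsemigroups of Infinite Symmetric Inverse Monoids via Images of Total Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $I_X$ be the monoid of bijections between subsets of an infinite set $X$. Hampenberg and P\'eresse determined the maximal subsemigroups and maximal inverse subsemigroups of $I_X$ above the symmetric group, the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, and the stabiliser of a finite partition into moieties. We give a short, self-contained proof of all four classifications, for $X$ of any infinite cardinality. Up to inversion, each of the maximal subsemigroups consists of the partial bijections preserving one family of subsets of $X$, and its maximality follows from a single factorisation. The first three classifications become special cases of one theorem about finite sets of ultrafilters.
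\end{abstract}

\section{Introduction}

A proper subsemigroup of a semigroup $S$ is \emph{maximal} if no subsemigroup lies strictly between it and $S$. Maximal subgroups and maximal inverse subsemigroups are defined in the same way. For the groups and semigroups of maps on an infinite set $X$, a complete list of maximal subalgebras appears to be out of reach, and one asks instead for those which contain a given large group of permutations.

Three standard kinds of maximal subgroup of the symmetric group $\Sym(X)$ are the setwise stabilisers of non-empty finite sets, the stabilisers of ultrafilters, and the almost stabilisers of finite partitions into moieties; see \cite{Ball, MN, Richman}. For the full transformation semigroup $X^X$, Gavrilov \cite{Gavrilov} and Pinsker \cite{Pinsker} found the maximal subsemigroups above $\Sym(X)$. East, Mitchell, and P\'eresse \cite{EMP} did the same above the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, and the stabiliser of a finite partition.

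Hampenberg and P\'eresse \cite{HP} obtained the four corresponding classifications for the \emph{symmetric inverse monoid} $I_X$, which consists of all bijections between subsets of $X$. Their proof extends partial bijections to transformations and then applies five lemmas of \cite{EMP}, one of them in an amended form. It also checks, list by list, that the candidates are semigroups and that none contains another, and it reaches the inverse subsemigroups through relative rank and Zorn's lemma. Direct proofs for countable $X$ are in Hampenberg's thesis \cite[Chapter 3]{Thesis}. We know of no other proofs.

In this paper we reprove the four classifications (Theorems \ref{thm:sym}, \ref{thm:finite}, \ref{thm:ultra}, and \ref{thm:partition}) without using any earlier result on semigroups or permutation groups. To a submonoid $U$ of $I_X$ we attach the family $\cL_U$ of sets which contain the image of a total element of $U$. Then $U$ lies in the monoid $M(\cL_U)$ of all partial bijections preserving this family. Monoids of this form are closed under composition for a trivial reason, and one short argument gives their maximality, together with that of their largest inverse submonoids (Lemma \ref{lem:maximal}). What remains is to compute $\cL_U$, a question about total maps alone. Two computations suffice, and neither involves transfinite induction. One deals with partitions. The other deals with the pointwise stabiliser of any finite set of ultrafilters (Theorem \ref{thm:main}), and so covers the other three classifications at once. East, Mitchell, and P\'eresse \cite[Section 2]{EMP} observed that their semigroups for finite sets and for ultrafilters have a common description by filters, but reported finding no common theorem. Theorem \ref{thm:main} is such a theorem for $I_X$.

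Several ingredients come from earlier work. The reduction to finding a total map with image in a given moiety, and the factorisation in Lemma \ref{lem:generate}, are from \cite[Theorem 2.7]{HP}. The minimal choice in Lemma \ref{lem:ultra-family} corresponds to the descent in \cite[Lemma 4.3]{HP} and \cite[Lemma 7.2]{EMP}, and missing points in every block, as in Lemma \ref{lem:blocks}, is the subject of \cite[Lemma 9.4]{EMP}. Describing a maximal object as the set of partial maps preserving a relation is standard for partial clones, following Romov, Haddad, and Rosenberg; see \cite{Szendrei}. Maximal subsemigroups of semigroups of total injections were studied in \cite{Hotzel, LW}.

\section{Preliminaries}

This section fixes notation and reduces each classification to the computation of a family of sets.

\subsection{Sets and partial bijections}

Throughout, $X$ is an infinite set and the axiom of choice is assumed. A subset of $X$ is \emph{large} if it has cardinality $|X|$. A \emph{moiety} of a large set $Y$ is a large subset whose complement in $Y$ is large.

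Maps are composed from left to right. For $f\in I_X$ and $A\subseteq X$ we write $Af=\set{xf}{x\in A\cap\dom f}$, and we put
\[
c(f)=|X\setminus\dom f|,\qquad d(f)=|X\setminus \im f|,\qquad
\fin=\set{f\in I_X}{|\im f|<|X|}.
\]
We call $f$ \emph{total} if $\dom f=X$. If $f$ and $g$ are total, then
\begin{equation}\label{eq:total}
\im(gf)\subseteq\im f\qquad\text{and}\qquad d(gf)=d(g)+d(f).
\end{equation}
For $U\subseteq I_X$ let $U^{-1}=\set{u^{-1}}{u\in U}$. A subsemigroup $U$ is \emph{inverse} if $U=U^{-1}$. For $Z\subseteq X$, we regard $\Sym(Z)$ as the group of permutations of $X$ which fix every point outside $Z$.

\begin{lemma}\label{lem:move}
Let $A,B\subseteq Z\subseteq X$, where $A$ is large and $|Z\setminus A|\leq|Z\setminus B|$. Then $Ba\subseteq A$ for some $a\in\Sym(Z)$.
\end{lemma}

\begin{proof}
Choose $E\subseteq Z\setminus B$ with $|E|=|Z\setminus A|$. If $E$ is large, replace it by a moiety of itself. Now $Z\setminus E$ is large, and we let $a$ map $E$ onto $Z\setminus A$ and $Z\setminus E$ onto $A$.
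\end{proof}

\subsection{Ultrafilters}

Ultrafilters are always on $X$, and may be principal. The least cardinality of a member of an ultrafilter $\cF$ is denoted by $\min(\cF)$. If $f\in I_X$ and $\dom f\in\cF$, then
\[
\cF f=\set{B\subseteq X}{Bf^{-1}\in\cF}
\]
is an ultrafilter containing $\im f$, and $A\in\cF$ if and only if $Af\in\cF f$. Hence $(\cF f)f^{-1}=\cF$ and $\min(\cF f)=\min(\cF)$. If $f$ fixes some member of $\cF$ pointwise, then $\cF f=\cF$.

Let $\Gamma$ be a finite set of ultrafilters. We write $\bigcap\Gamma$ for the set of subsets of $X$ belonging to every member of $\Gamma$; for $\Gamma=\emptyset$ this is the power set of $X$. The statement $\Gamma f=\Gamma$ means that $\dom f\in\bigcap\Gamma$ and that $f$ permutes $\Gamma$. It is equivalent to $\Gamma f^{-1}=\Gamma$.

A subset of $X$ is \emph{$\Gamma$-free} if it belongs to no member of $\Gamma$. Subsets and finite unions of $\Gamma$-free sets are $\Gamma$-free. Among any $|\Gamma|+1$ disjoint sets at least one is $\Gamma$-free. So, for every cardinal $\lambda$,
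\begin{equation}\label{eq:free}
\text{a set of size at least $(|\Gamma|+1)\lambda$ has a $\Gamma$-free subset of size $\lambda$.}
\end{equation}
In particular, every large set has a large $\Gamma$-free subset.

\subsection{Families of sets}

By a \emph{family} we mean a set $\cL$ of large subsets of $X$ which contains $X$ and is closed under taking supersets. It is \emph{proper} if some large set is not in $\cL$. Define
\begin{align*}
M(\cL)&=\set{f\in I_X}{Af\in\cL\text{ for all }A\in\cL\text{ with }A\subseteq\dom f},\\
N(\cL)&=M(\cL)\cap M(\cL)^{-1}.
\end{align*}
If $A\subseteq\dom(fg)$, then $A\subseteq\dom f$ and $Af\subseteq\dom g$. So $M(\cL)$ is a submonoid of $I_X$, and $N(\cL)$ is an inverse submonoid. The condition defining $M(\cL)$ can hold vacuously:
\begin{equation}\label{eq:vacuous}
\dom f\notin\cL\quad\Longrightarrow\quad f\in M(\cL).
\end{equation}

In the other direction, a submonoid $U$ of $I_X$ gives the family
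\[
\cL_U=\set{A\subseteq X}{\im f\subseteq A\text{ for some total }f\in U}.
\]
If $f,u\in U$, with $f$ total and $\im f\subseteq A\subseteq\dom u$, then $fu$ is total and its image lies in $Au$. Thus
\begin{equation}\label{eq:contained}
U\subseteq M(\cL_U).
\end{equation}
Let $\mu_U$ be the least cardinal greater than $d(f)$ for every total $f\in U$. Then $\mu_U\leq|X|^+$, and $|X\setminus A|<\mu_U$ for all $A\in\cL_U$. Since $d(f^2)=2d(f)$ for total $f$, the cardinal $\mu_U$ is $1$ or infinite. Consequently,
\begin{equation}\label{eq:defect}
\text{if $\lambda<\mu_U$ and $k$ is finite, then $d(g)\geq k\lambda$ for some total $g\in U$.}
\end{equation}

\subsection{Classifying maximal subsemigroups and inverse subsemigroups}

The first lemma shows that the semigroups on our lists are maximal, and the second is used to show that there are no others.

\begin{lemma}\label{lem:maximal}
Let $\cL$ be a proper family, each member of which is the image of a total element of $N(\cL)$. Then $M(\cL)$ and $M(\cL)^{-1}$ are maximal subsemigroups of $I_X$, and $N(\cL)$ is a maximal inverse subsemigroup.
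\end{lemma}

\begin{proof}
A bijection from $X$ onto a large set outside $\cL$ is not in $M(\cL)$, so all three are proper. Let $u\notin M(\cL)$. There is $A\in\cL$ with $A\subseteq\dom u$ and $Au\notin\cL$. Take a total $f\in N(\cL)$ with image $A$, and put $t=fu$. Then $t$ is total and $\im t\notin\cL$. Since $tt^{-1}$ is the identity, every $h\in I_X$ satisfies
\[
h=t\,(t^{-1}h)=t\,(t^{-1}ht)\,t^{-1}.
\]
The domain of $t^{-1}h$, and both the domain and the image of $t^{-1}ht$, are subsets of $\im t$. By \eqref{eq:vacuous}, $t^{-1}h\in M(\cL)$ and $t^{-1}ht\in N(\cL)$. So $I_X$ is generated by $M(\cL)\cup\{u\}$, and also by $N(\cL)\cup\{u,u^{-1}\}$.

The first of these facts shows that $M(\cL)$, and hence $M(\cL)^{-1}$, is maximal. The second shows that $N(\cL)$ is a maximal inverse subsemigroup, because any element outside $N(\cL)$ either lies outside $M(\cL)$ or has its inverse outside $M(\cL)$.
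\end{proof}

\begin{lemma}\label{lem:generate}
Let $U$ be a subsemigroup of $I_X$ containing $\Sym(Y)$ for some large set $Y$. If neither $\cL_U$ nor $\cL_{U^{-1}}$ is proper, then $U=I_X$.
\end{lemma}

\begin{proof}
Let $Z$ be a moiety of $Y$, and take total maps $f\in U$ and $g\in U^{-1}$ with images in $Z$. Given $h\in I_X$, define an injection $\im f\to Y$ by sending $xf$ to $xhg$ for $x\in\dom h$, and sending the other points of $\im f$ injectively into a moiety of $Y\setminus Z$. Its domain and image have large complements in $Y$, so it extends to some $a\in\Sym(Y)$. If $x\in\dom h$, then $xfag^{-1}=xh$, and otherwise $xfa\notin\im g$. Hence $h=fag^{-1}\in U$.
\end{proof}

\begin{theorem}\label{thm:method}
Let $G$ be a subgroup of $\Sym(X)$ containing $\Sym(Y)$ for some large set $Y$. Let $\mathbf{L}$ be a set of proper families with the following properties.
\begin{enumerate}[\normalfont(i)]
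\item $G\subseteq M(\cL)$ for every $\cL\in\mathbf{L}$.
\item If $A\in\cL\in\mathbf{L}$, then $A$ is the image of a total element of $N(\cL)$.
\item If $U\supseteq G$ is a subsemigroup of $I_X$ and $\cL_U$ is proper, then $\cL_U\in\mathbf{L}$.
\end{enumerate}
Then the maximal subsemigroups of $I_X$ containing $G$ are the semigroups $M(\cL)$ and $M(\cL)^{-1}$, and the maximal inverse subsemigroups containing $G$ are the semigroups $N(\cL)$, for $\cL\in\mathbf{L}$.
\end{theorem}

\begin{proof}
These semigroups contain $G=G^{-1}$ by (i), and are maximal by (ii) and Lemma \ref{lem:maximal}. Let $U\supseteq G$ be any proper subsemigroup. By Lemma \ref{lem:generate} and (iii), one of $\cL_U$ and $\cL_{U^{-1}}$ is some $\cL\in\mathbf{L}$. By \eqref{eq:contained}, $U$ lies in $M(\cL)$ or in $M(\cL)^{-1}$. If $U$ is inverse, it therefore lies in $N(\cL)$.
\end{proof}

\section{Stabilisers of finitely many ultrafilters}\label{sec:main}

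For a finite, possibly empty, set $\Sigma$ of ultrafilters, let
\[
\Sym(X)_{(\Sigma)}=\set{a\in\Sym(X)}{\cF a=\cF\text{ for all }\cF\in\Sigma}.
\]
This group contains $\Sym(Z)$ for every $\Sigma$-free set $Z$. Call a pair $(\Gamma,\mu)$ \emph{admissible} if $\Gamma$ is a finite set of ultrafilters, $\mu\leq|X|^+$ is $1$ or an infinite cardinal, and $\min(\cF)<\mu$ for all $\cF\in\Gamma$. For such a pair put
\[
Q_{\Gamma,\mu}=\set{f\in I_X}{c(f)\geq\mu\text{ or }\dom f\notin\textstyle\bigcap\Gamma\text{ or }(\Gamma f=\Gamma\text{ and }d(f)<\mu)}\cup\fin.
\]

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a finite set of ultrafilters on an infinite set $X$, and let $(\Gamma,\mu)$ range over the admissible pairs with $\Gamma\subseteq\Sigma$, other than $(\emptyset,|X|^+)$. The maximal subsemigroups of $I_X$ containing $\Sym(X)_{(\Sigma)}$ are the sets $Q_{\Gamma,\mu}$ and $Q_{\Gamma,\mu}^{-1}$. The maximal inverse subsemigroups containing it are the sets $Q_{\Gamma,\mu}\cap Q_{\Gamma,\mu}^{-1}$. Each of these contains $\Sym(X)$ if and only if $\Gamma=\emptyset$.
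\end{theorem}

The last alternative in the definition of $Q_{\Gamma,\mu}$ is only needed when $c(f)<\mu$. So it may be replaced by ``$\Gamma f=\Gamma$ and $c(f)+d(f)<\mu$'', which is unchanged by inverting $f$. This gives the explicit forms
\begin{equation}\label{eq:explicit}
\begin{aligned}
Q_{\Gamma,\mu}^{-1}=\{f\in I_X:\ &d(f)\geq\mu\text{ or }\im f\notin\textstyle\bigcap\Gamma\text{ or}\\
&(\Gamma f=\Gamma\text{ and }c(f)<\mu)\}\cup\fin,\\
Q_{\Gamma,\mu}\cap Q_{\Gamma,\mu}^{-1}=\{f\in I_X:\ &\big[(c(f)\geq\mu\text{ or }\dom f\notin\textstyle\bigcap\Gamma)\text{ and}\\
&\ (d(f)\geq\mu\text{ or }\im f\notin\textstyle\bigcap\Gamma)\big]\text{ or}\\
&(\Gamma f=\Gamma\text{ and }c(f)+d(f)<\mu)\}\cup\fin.
\end{aligned}
\end{equation}

The family belonging to an admissible pair is
\[
\cL_{\Gamma,\mu}=\set{A\in\textstyle\bigcap\Gamma}{A\text{ is large and }|X\setminus A|<\mu}.
\]

\begin{lemma}\label{lem:ultra-monoid}
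If $(\Gamma,\mu)$ is admissible, then $M(\cL_{\Gamma,\mu})=Q_{\Gamma,\mu}$.
\end{lemma}

\begin{proof}
Write $\cL=\cL_{\Gamma,\mu}$. We have $\dom f\notin\cL$ exactly when $c(f)\geq\mu$, or $\dom f\notin\bigcap\Gamma$, or $f\in\fin$, and such an $f$ lies in both sets. So let $\dom f\in\cL$. We must show that $f\in M(\cL)$ if and only if $\Gamma f=\Gamma$ and $d(f)<\mu$.

Suppose that $\Gamma f=\Gamma$ and $d(f)<\mu$. If $A\in\cL$ and $A\subseteq\dom f$, then $Af$ is large, $Af\in\bigcap\Gamma$, and $|X\setminus Af|\leq d(f)+|X\setminus A|<\mu$. So $f\in M(\cL)$.

Conversely, let $f\in M(\cL)$. Then $\im f\in\cL$, so $d(f)<\mu$ and the ultrafilter $\cG=\cF f^{-1}$ is defined for each $\cF\in\Gamma$. Suppose that some such $\cG$ is not in $\Gamma$. Then $\cG$ has a $\Gamma$-free member. It also has a member of size $\min(\cF)<\mu$ and, by \eqref{eq:free}, a member disjoint from some large subset of $\dom f$. Let $D\in\cG$ be the intersection of these three. Then $A=\dom f\setminus D$ is in $\cL$ but not in $\cG$. Hence $Af\notin\cF$, contradicting $f\in M(\cL)$. So $f^{-1}$ maps the finite set $\Gamma$ injectively into itself, and $\Gamma f=\Gamma$.
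\end{proof}

\begin{lemma}\label{lem:ultra-family}
If $U$ is a subsemigroup of $I_X$ containing $\Sym(X)_{(\Sigma)}$, then $\cL_U=\cL_{\Gamma,\mu}$ for some admissible pair with $\Gamma\subseteq\Sigma$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_U$, and for total $f\in U$ put
\[
\Gamma_f=\set{\cF\in\Sigma}{\min(\cF)<\mu\text{ and }\im f\in\cF}.
\]
Fix $f$ for which $\Gamma=\Gamma_f$ is minimal under inclusion. The pair $(\Gamma,\mu)$ is admissible.

Let $A\in\cL_{\Gamma,\mu}$ and $\lambda=|X\setminus A|$. By \eqref{eq:defect} there is a total $g\in U$ with $d(g)\geq(|\Sigma|+1)\lambda$. Put $B=\im(gf)$. The set $B\setminus A$ is $\Sigma$-free: it is a subset of $\im f$ of size less than $\mu$, so any member of $\Sigma$ containing it would be in $\Gamma$, and would contain $A$ as well. By \eqref{eq:total} and \eqref{eq:free}, there are $\Sigma$-free sets $E\subseteq X\setminus B$ and $W\subseteq A$ with $|E|=\lambda$ and $W$ large. Then
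\[
Z=(B\setminus A)\cup E\cup W
\]
is $\Sigma$-free, $A\cap Z$ is large, and $|Z\setminus A|\leq\lambda\leq|Z\setminus B|$. Lemma \ref{lem:move} gives $a\in\Sym(Z)\subseteq U$ mapping $B\cap Z$ into $A$. The other points of $B$ already lie in $A$ and are fixed by $a$. So $\im(gfa)\subseteq A$. This proves that $\cL_{\Gamma,\mu}\subseteq\cL_U$.

Now let $A\in\cL_U$, say $\im g\subseteq A$ with $g\in U$ total. Since $\Gamma_{gf}\subseteq\Gamma_f$, minimality gives $\Gamma_{gf}=\Gamma$. As $Af$ contains $\im(gf)$, it follows that
\[
Af\in\cL_{\Gamma,\mu}\quad\text{for every }A\in\cL_U.
\]
This applies in particular to every $A\in\cL_{\Gamma,\mu}$, so $f\in M(\cL_{\Gamma,\mu})$. Since $f$ is total, Lemma \ref{lem:ultra-monoid} yields $\Gamma f=\Gamma$. Thus, for $A\in\cL_U$ and $\cF\in\Gamma$, we have $Af\in\cF f$, that is, $A\in\cF$. Members of $\cL_U$ are large and have complements of size less than $\mu$, and so $\cL_U\subseteq\cL_{\Gamma,\mu}$.
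\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem \ref{thm:method} to $G=\Sym(X)_{(\Sigma)}$, a $\Sigma$-free moiety $Y$ of $X$, and the families $\cL_{\Gamma,\mu}$ for the pairs in the statement. None of these families contains $Y$, so they are proper. By Lemma \ref{lem:ultra-monoid}, the monoids preserving them are the $Q_{\Gamma,\mu}$.

\medskip\noindent\textbf{(i)} If $a\in G$, then $\Gamma a=\Gamma$ and $d(a)=0$, so $a\in Q_{\Gamma,\mu}$.

\medskip\noindent\textbf{(ii)} Given $A\in\cL_{\Gamma,\mu}$, choose a large $\Gamma$-free $W\subseteq A$. Let $f$ fix $A\setminus W$ pointwise and map $W\cup(X\setminus A)$ bijectively onto $W$. Then $f$ is total with image $A$, and $\Gamma f=\Gamma$ because $A\setminus W\in\bigcap\Gamma$. Also $c(f)+d(f)<\mu$, so $f\in Q_{\Gamma,\mu}\cap Q_{\Gamma,\mu}^{-1}$.

\medskip\noindent\textbf{(iii)} This is Lemma \ref{lem:ultra-family}, since $\cL_{\emptyset,|X|^+}$ is not proper.

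\medskip
Finally, $\Sym(X)\subseteq Q_{\emptyset,\mu}$ by (i) with $\Sigma=\emptyset$. If $\Gamma\neq\emptyset$, then a permutation exchanging $Y$ and $X\setminus Y$ maps every member of $\Gamma$ out of $\Gamma$, so it lies in neither $Q_{\Gamma,\mu}$ nor $Q_{\Gamma,\mu}^{-1}$.
\end{proof}

\section{The symmetric group, finite sets, and single ultrafilters}

Three of the classifications in \cite{HP} are instances of Theorem \ref{thm:main}. In each case the descriptions given there of the inverses and intersections are the corresponding instances of \eqref{eq:explicit}.

\begin{theorem}[{\cite[Theorem 3.1]{HP}}]\label{thm:sym}
Let $\mu$ range over $1$ and the infinite cardinals at most $|X|$. The maximal subsemigroups of $I_X$ containing $\Sym(X)$ are the sets
\[
S_\mu=\set{f\in I_X}{c(f)\geq\mu\text{ or }d(f)<\mu}
\]
and their inverses. The maximal inverse subsemigroups containing $\Sym(X)$ are the sets $S_\mu\cap S_\mu^{-1}$.
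\end{theorem}

\begin{proof}
Take $\Sigma=\emptyset$. Every $f\in\fin$ has $c(f)=|X|\geq\mu$, so $Q_{\emptyset,\mu}=S_\mu$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{HP}}]\label{thm:finite}
Let $\Sigma$ be a non-empty finite subset of $X$. Let $\Gamma$ range over the non-empty subsets of $\Sigma$, and $\mu$ over the infinite cardinals at most $|X|^+$. The maximal subsemigroups of $I_X$ containing the pointwise stabiliser of $\Sigma$ in $\Sym(X)$, but not $\Sym(X)$, are the sets
\[
P_{\Gamma,\mu}=\set{f\in I_X}{c(f)\geq\mu\text{ or }\Gamma\nsubseteq\dom f\text{ or }(\Gamma f=\Gamma\text{ and }d(f)<\mu)}\cup\fin
\]
and their inverses. The maximal inverse subsemigroups with the same property are the sets $P_{\Gamma,\mu}\cap P_{\Gamma,\mu}^{-1}$.
\end{theorem}

\begin{proof}
Identify each point of $X$ with its principal ultrafilter. This respects the action of $I_X$, and $A\in\bigcap\Gamma$ becomes $\Gamma\subseteq A$. Principal ultrafilters have $\min(\cF)=1$, so a pair with $\Gamma\neq\emptyset$ is admissible exactly when $\aleph_0\leq\mu\leq|X|^+$. Then $Q_{\Gamma,\mu}=P_{\Gamma,\mu}$.
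\end{proof}

\begin{theorem}[{\cite[Theorem 5.1]{HP}}]\label{thm:ultra}
Let $\cF$ be a non-principal ultrafilter on $X$, and let $\mu$ range over the cardinals with $\min(\cF)<\mu\leq|X|^+$. The maximal subsemigroups of $I_X$ containing the stabiliser of $\cF$ in $\Sym(X)$, but not $\Sym(X)$, are the sets
\begin{align*}
V_{\cF,\mu}=\{f\in I_X:\ &c(f)\geq\mu\text{ or }\dom f\notin\cF\text{ or}\\
&((\forall A\subseteq X)(A\in\cF\iff Af\in\cF)\text{ and }d(f)<\mu)\}\cup\fin
\end{align*}
and their inverses. The maximal inverse subsemigroups with the same property are the sets $V_{\cF,\mu}\cap V_{\cF,\mu}^{-1}$.
\end{theorem}

\begin{proof}
Take $\Sigma=\{\cF\}$. The quantified condition says that $\cF f^{-1}=\cF$, or equivalently $\cF f=\cF$. So $Q_{\{\cF\},\mu}=V_{\cF,\mu}$.
\end{proof}

\section{Stabilisers of finite partitions into moieties}

Let $\cP=\{\Sigma_0,\dots,\Sigma_{n-1}\}$ be a partition of $X$ into $n\geq2$ moieties, called \emph{blocks}, and let $\Stab(\cP)$ be the group of permutations of $X$ which permute the blocks. Identify $n$ with $\{0,\dots,n-1\}$. For $f\in I_X$ put
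\[
\rho_f=\set{(i,j)\in n\times n}{\Sigma_if\cap\Sigma_j\text{ is large}}.
\]

\begin{theorem}[{\cite[Theorem 6.1]{HP}}]\label{thm:partition}
The maximal subsemigroups of $I_X$ containing $\Stab(\cP)$ but not $\Sym(X)$ are
\begin{align*}
A_\cP&=\set{f\in I_X}{\rho_f\in\Sym(n)\text{ or }\dom\rho_f\neq n},\\
A_\cP^{-1}&=\set{f\in I_X}{\rho_f\in\Sym(n)\text{ or }\im\rho_f\neq n}.
\end{align*}
The only maximal inverse subsemigroup with this property is
\[
A_\cP\cap A_\cP^{-1}=\set{f\in I_X}{\rho_f\in\Sym(n)\text{ or }\dom\rho_f\neq n\neq\im\rho_f}.
\]
\end{theorem}

The last two formulas follow from the first, since $\rho_{f^{-1}}$ is the converse of $\rho_f$. The relevant family is
\[
\cL_\cP=\set{A\subseteq X}{A\cap\Sigma_i\text{ is large for all }i\in n}.
\]
We will repeatedly use that a large set has large intersection with some block.

\begin{lemma}\label{lem:partition-monoid}
$M(\cL_\cP)=A_\cP$.
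\end{lemma}

\begin{proof}
We have $\dom\rho_f\neq n$ exactly when $\dom f\notin\cL_\cP$, and such an $f$ lies in both sets. So assume that $\dom\rho_f=n$.

Suppose that $\rho_f$ is a permutation, and let $A\in\cL_\cP$ with $A\subseteq\dom f$. For each $i$, the set $(A\cap\Sigma_i)f$ has large intersection with some block, which can only be $\Sigma_{i\rho_f}$. So $Af\in\cL_\cP$, and $f\in M(\cL_\cP)$.

Otherwise $\rho_f$ contains a non-surjective function $\phi\colon n\to n$: take any function $n\to n$ contained in $\rho_f$ and, if it is a permutation, change one value using another pair of $\rho_f$. The set $\bigcup_{i\in n}(\Sigma_i\cap\Sigma_{i\phi}f^{-1})$ is in $\cL_\cP$, and its image under $f$ misses a block. So $f\notin M(\cL_\cP)$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $U$ be a subsemigroup of $I_X$ containing $\Stab(\cP)$, and suppose that some member of $\cL_U$ lies in a union of $m$ blocks. If $A\subseteq X$ has large intersection with at least $m$ blocks and $|X\setminus A|<\mu_U$, then $A\in\cL_U$.
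\end{lemma}

\begin{proof}
Let $\lambda=|X\setminus A|$. Since we may permute the blocks, there is a total $f\in U$ whose image meets only blocks having large intersection with $A$. We shrink this image to arrange that $|\Sigma_k\setminus\im f|\geq\lambda$, for each $k\in n$ in turn.

If $\Sigma_kf^{-1}$ is not large, the inequality already holds. Otherwise $W=\Sigma_j\cap\Sigma_kf^{-1}$ is large for some $j$. Choose $D\subseteq W$ of size $\lambda$ with $\Sigma_j\setminus D$ large. By \eqref{eq:defect}, some total $g\in U$ has $d(g)\geq n\lambda$, so its image misses at least $\lambda$ points of one block. Multiplying $g$ on the right by elements of $\Stab(\cP)$, we may assume that this block is $\Sigma_j$ and then, by Lemma \ref{lem:move}, that $\im g$ misses $D$. Now $\im(gf)$ is a subset of $\im f$ which misses $Df\subseteq\Sigma_k$, and we replace $f$ by $gf$.

After these $n$ steps, Lemma \ref{lem:move} applies within each block that meets $\im f$. It gives $a\in\Stab(\cP)$ with $\im(fa)\subseteq A$.
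\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
We apply Theorem \ref{thm:method} to $G=\Stab(\cP)$ and $Y=\Sigma_0$. The families are $\cL_\cP$, which is proper as it omits $\Sigma_0$, and $\cL_{\emptyset,\mu}$ for $\mu=1$ and $\aleph_0\leq\mu\leq|X|$. The families $\cL_{\emptyset,\mu}$ satisfy (i) and (ii) by the proof of Theorem \ref{thm:main}, so for those two conditions only $\cL_\cP$ is left.

\medskip\noindent\textbf{(i)} Every $a\in G$ has $\rho_a\in\Sym(n)$, so $G\subseteq A_\cP=M(\cL_\cP)$.

\medskip\noindent\textbf{(ii)} Given $A\in\cL_\cP$, let $f$ map each $\Sigma_i$ bijectively onto $A\cap\Sigma_i$. Then $f$ is total with image $A$, and $\rho_f$ is the identity, so $f\in A_\cP\cap A_\cP^{-1}$.

\medskip\noindent\textbf{(iii)} Let $U\supseteq G$ be a subsemigroup and let $\mu=\mu_U$. If $\mu\leq|X|$, then Lemma \ref{lem:blocks} with $m=n$ gives $\cL_U=\cL_{\emptyset,\mu}$. If $\mu=|X|^+$, it gives $\cL_U\supseteq\cL_\cP$. Suppose that this inclusion is strict; we show that $\cL_U$ is not proper.

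There is a total $u\in U$ with $\im u\notin\cL_\cP$. For each $k\in n$ choose $k\phi\in n$ such that $W_k=\Sigma_k\cap\Sigma_{k\phi}u^{-1}$ is large. The function $\phi$ is not surjective, so $i\phi=j\phi$ for some $i\neq j$. Let $m$ be least such that a member of $\cL_U$ lies in a union of $m$ blocks. If $m\geq2$, let $A$ be a union of $m$ of the sets $W_k$, including $W_i$ and $W_j$. Then $A\in\cL_U$ by Lemma \ref{lem:blocks}, and so $Au\in\cL_U$ by \eqref{eq:contained}. But $Au$ lies in a union of $m-1$ blocks, a contradiction. Hence $m=1$, and Lemma \ref{lem:blocks} puts every large set in $\cL_U$.

\medskip
So the maximal subsemigroups and maximal inverse subsemigroups containing $G$ are those of Theorem \ref{thm:sym}, which contain $\Sym(X)$, together with the three in the statement. These three do not contain $\Sym(X)$: a permutation mapping $\Sigma_0$ onto a moiety of $\Sigma_0$ lies in neither $A_\cP$ nor $A_\cP^{-1}$.
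\end{proof}

\end{document}
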